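\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\vol}{\operatorname{vol}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\Sp}{\Omega_p}
\newcommand{\Sq}{\Omega_q}
\newcommand{\vh}{{\mathbf h}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}

\title[Poisson statistics from pair correlations]{Poisson statistics from
pair correlations, via the Chinese remainder theorem}
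\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11N69, Secondary 11K36, 60G55}

\begin{document}

\begin{abstract}
Let $\Sq\subset\Z/q\Z$ be assembled from sets $\Sp\subset\Z/p\Z$ by the
Chinese remainder theorem. Granville and Kurlberg proved that $\Sq$ has
Poisson spacings if, for every $k$, the $k$-tuples in $\Sp$ are
equidistributed with a power saving. We show that when the densities of the
$\Sp$ are bounded below it is enough to count pairs, to save $o(1/\log p)$,
and to do so for all but boundedly many differences. None of these three
conditions can be relaxed. A version for unbounded mean spacings contains the
theorem of Granville and Kurlberg. We also show that the averaged hypothesis
proposed by these authors does not imply Poisson spacings.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be squarefree, and consider the integers $t$ such that, for each prime
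$p\mid q$, the least residue of $t^2$ modulo $p$ is below $p/10$. Are they
spaced like random points? Modulo a large prime, the conditions on $t$ and on
$t+h$ are almost independent whenever $p\nmid h$. Triples behave differently.
Since $t^2-2(t+1)^2+(t+2)^2=2$, three consecutive integers satisfy the
condition with probability about $1/200$ instead of $1/1000$. We shall see
that the spacings nevertheless become Poissonian as the number of prime
factors of $q$ grows, and that this follows from the behaviour of pairs alone.

Questions of this kind go back to Davenport's work \cite{Dav} on the squares
modulo a prime. Hooley \cite{Hoo} obtained Poisson spacings for the reduced
residues modulo $q$, and Kurlberg and Rudnick \cite{KR} for the squares modulo
$q$. Granville and Kurlberg \cite{GK} then found a general criterion.

To state it, let a non-empty set $\Sp\subset\Z/p\Z$ be given for each prime
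$p$. For squarefree $q$, let $\Sq$ consist of the classes modulo $q$ that
reduce into $\Sp$ for every $p\mid q$. Its density is $r_q=|\Sq|/q$ and its
mean spacing is $s_q=1/r_q$. The spacings \emph{become Poisson distributed}
if, for each $m$, the joint law of $m$ consecutive gaps of $\Sq$, divided by
$s_q$, tends to that of $m$ independent exponential variables of mean one. For
$\vh=(h_1,\dots,h_{k-1})$ put
$$
N_k(\vh,\Sq)=\#\{t \bmod q:\ t,\,t+h_1,\dots,t+h_{k-1}\in\Sq\},
$$
and for a bounded convex set $D\subset\{0<y_1<\dots<y_{k-1}\}$ define the
$k$-level correlation
$$
R_k(D,\Sq)=\frac1{|\Sq|}\sum_{\vh\in s_qD\cap\Z^{k-1}}N_k(\vh,\Sq).
$$
Theorem~1 of \cite{GK} gives Poisson spacings as $s_q\to\infty$ if
$s_p=p^{o(1)}$ and, for \emph{every} $k$,
\begin{equation}\label{eq:GK}
N_k(\vh,\Sp)=r_p^kp\,\bigl(1+O_k((1-r_p)p^{-\epsilon})\bigr)
\end{equation}
whenever $0,h_1,\dots,h_{k-1}$ are distinct modulo $p$. Kurlberg \cite{Kur}
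later treated the value set of an arbitrary polynomial, where \eqref{eq:GK}
can fail if some $h_i-h_j$ lies in a bounded exceptional set. His argument
also uses estimates for $N_k$ for all $k$. (At the scale of $q$, rather than
$s_q$, Kowalski and Soundararajan \cite{KS} proved equidistribution for most
$q$ under very weak assumptions.)

By analogy with the central limit theorem, Granville and Kurlberg asked
whether much less than \eqref{eq:GK} would do. Our main result is that a
second moment hypothesis suffices.

\begin{thm}\label{thm:main}
Suppose that there is a constant $B$ such that $s_p\le B$ for all $p$, and
that there are sets $E_p\subset\Z/p\Z$ with $|E_p|\le B$ such that
\begin{equation}\label{eq:hyp}
N_2(h,\Sp)=r_p^2p\left(1+o\left(\frac{\log s_p}{\log p}\right)\right)
\end{equation}
as $p\to\infty$, uniformly for $h\notin E_p$. Then $R_k(D,\Sq)\to\vol(D)$ for
all $k\ge2$ and all $D$, and the spacings of $\Sq$ become Poisson distributed,
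as $s_q\to\infty$.
\end{thm}

Here $\log s_p\asymp1-r_p$. If $s_p$ is unbounded then $q$ may be prime, and
something must be assumed about longer tuples. The assumption is needed only
where $s_p$ is large, and no rate is required. The following result contains
Theorem~1 of \cite{GK}.

\begin{thm}\label{thm:unbounded}
Suppose that $s_p=p^{o(1)}$ and that \eqref{eq:hyp} holds with $E_p=\{0\}$.
Suppose also that, for each $k\ge3$ and along any sequence of primes with
$s_p\to\infty$, we have $N_k(\vh,\Sp)\sim r_p^kp$ uniformly for
$0,h_1,\dots,h_{k-1}$ distinct modulo $p$. Then the spacings of $\Sq$ become
Poisson distributed as $s_q\to\infty$.
\end{thm}

We give two applications. The first extends Kurlberg's theorem, which is the
case $F=f(y)-t$. The second covers our opening example.

\begin{cor}\label{cor:examples}
The conclusions of Theorem~\ref{thm:main} hold for the following sets, with
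$q$ composed of primes for which $\Sp$ is non-empty.
\begin{itemize}
\item[(a)] $\Sp=\{t: F(t,y)\equiv0\bmod p\text{ for some }y\}$, where
$F\in\Z[t,y]$ is absolutely irreducible and $\deg_yF\ge1$.
\item[(b)] $\Sp=\{t:f(t)\in J_p\}$, where $f\in\Z[t]$ has degree at least two
and $J_p$ is an interval modulo $p$ with $|J_p|/p\to\theta\in(0,1)$.
\end{itemize}
\end{cor}

Granville and Kurlberg suggested in particular that \eqref{eq:GK} might be
replaced by its average over the $\vh$ with $0,h_1,\dots,h_{k-1}$ distinct:
\begin{equation}\label{eq:avg}
\frac1{p^{k-1}}\sum_{\vh}\left|\frac{N_k(\vh,\Sp)}{r_p^kp}-1\right|
\ll_k(1-r_p)p^{-\epsilon}.
\end{equation}
This is not so, and each hypothesis of Theorem~\ref{thm:main} is sharp.

\begin{thm}\label{thm:sharp}
For each of the following properties there are sets $\Sp$ that have it, and a
sequence of $q$ with $s_q\to\infty$ along which the spacings do not become
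Poisson distributed.
\begin{itemize}
\item[(a)] $r_p\to1/2$, and \eqref{eq:GK} holds for all $k$ with $1/\log p$ in
place of $p^{-\epsilon}$.
\item[(b)] $r_p\to1/2$, \eqref{eq:avg} holds for all $k$, and \eqref{eq:hyp}
holds with $|E_p|$ tending to infinity as slowly as we wish.
\item[(c)] \eqref{eq:GK} holds for $k=2$, and $s_p$ tends to infinity as
slowly as we wish.
\end{itemize}
\end{thm}

\begin{rem}
These examples use special moduli. We do not know whether \eqref{eq:avg}
suffices when $q=\prod_{p\le z}p$ and $r_p\to1/2$. Nor do we know whether
pairs determine the spacings when $s_p$ is unbounded but
$\max_{p\mid q}s_p=s_q^{o(1)}$.
\end{rem}

The main obstacle is illustrated by a Singer difference set, that is, a
hyperplane of $\mathbb F_{2^m}$ viewed inside the cyclic group
$\mathbb F_{2^m}^\times$. Its pairs are perfectly distributed. Yet any two of
its elements force a third, and an intersection of translates has $2^j-1$
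elements for some $j$, so its size is far from Poisson. In
section~\ref{sec:generic} we show by a sieve that generic tuples produce the
Poisson main term. In section~\ref{sec:circuits} we show that any further
contribution comes from a dense family of forced relations of this kind. In
section~\ref{sec:rigid} we prove that such a family generates closed blocks of
finite measure, and that this is incompatible with translation invariance.
That step is in the spirit of Ruzsa's form \cite{Ruz} of Freiman's theorem,
although no group is available. Section~\ref{sec:appl} contains the proofs of
Theorem~\ref{thm:unbounded} and Corollary~\ref{cor:examples}, and
section~\ref{sec:counter} the counterexamples.

\section{Poisson statistics and random translates}\label{sec:primer}

Throughout we write
$$
H=s_q,\qquad\lambda_p=\log s_p,\qquad n=\log H=\sum_{p\mid q}\lambda_p,
\qquad\LL=n/\log n .
$$
Limits are taken as $H\to\infty$. Sums over $p$ run over $p\mid q$, and we
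discard primes with $s_p=1$. A \emph{window} is a set $I=[-RH,RH]\cap\Z$ with
$R\ge1$ fixed. Implied constants may depend on the family $(\Sp)$, on the
window and on the lengths of tuples. The mean of a periodic function $u$ is
written $\bar u$.

Choose $t$ uniformly modulo $q$, and for $d\mid q$ let
$$
X_d=\{a\in\Z:t+a\in\Omega_d\},\qquad x_d(a)=s_d1_{X_d}(a)-1 .
$$
The $X_p$ are independent and stationary, and $X_d=\bigcap_{p\mid d}X_p$. For
$\va\in\Z^l$ let $P_d(\va)$ be the probability that all $a_i$ lie in $X_d$,
and put
$$
\rho_d(\va)=s_d^lP_d(\va),\qquad T_d(\va)=\E\prod_ix_d(a_i).
$$
Both $P_d$ and $\rho_d$ are multiplicative in $d$, and $\bar\rho_p=1$. Writing
$\va_U$ for the subtuple indexed by $U$, we have
$$
|\rho_p(\va)-1|\le\tau_p(\va):=\sum_{|U|\ge2}|T_p(\va_U)| .
$$
Thus $\rho_d\le e^{\tau}$, where $\tau=\sum_p\tau_p$.

To prove Theorem~\ref{thm:main} it is enough to show that, for every $k$ and
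every box $J\subset\R^k$,
\begin{equation}\label{eq:goal}
\sum_{\substack{\va\in HJ\\ a_i\text{ distinct}}}P_q(\va)\to\vol(J).
\end{equation}
Indeed, \eqref{eq:goal} extends to bounded convex sets $J$, and the choice
$J=\{(u,u+y_1,\dots,u+y_{k-1}):0<u\le1,\ y\in D\}$ gives
$R_k(D,\Sq)\to\vol(D)$. By the method of moments, \eqref{eq:goal} also shows
that $X_q/H$ converges in law to the Poisson process of intensity one.

This convergence in law implies, by itself, that the spacings become Poisson
distributed. The proportion of elements of $\Sq$ followed by gaps exceeding
$t_1H,\dots,t_mH$ is asymptotically the expected number of such elements in
$X_q\cap(0,H]$. That number is a functional of $X_q/H$ which is almost surely
continuous for the Poisson process. It is at most $|X_q\cap(0,H]|$, which is
uniformly integrable because both its law and its mean converge to those of a
Poisson variable.

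\section{Correlations of generic tuples}\label{sec:generic}

In sections~\ref{sec:generic}--\ref{sec:rigid} we assume the hypotheses of
Theorem~\ref{thm:main}, with $B\ge2$. Then $|x_p|\le B$ and
$\E x_p(a)^2=s_p-1\ll\lambda_p$, so $\tau_p\ll\lambda_p$. Moreover
\begin{equation}\label{eq:pair}
|T_p(a,b)|\ll\lambda_p\bigl(\delta_p+1_{E_p}(b-a)\bigr),
\end{equation}
where $\delta_p\log p\to0$. We may assume that $\delta_p\ge(\log p)^{-2}$, so
that $1/p\ll\delta_p^2$. There is an $\eta=\eta(q)\to0$, with
$\eta\ge1/\log n$, such that
\begin{equation}\label{eq:eta}
\sum_p\lambda_p\delta_p\log p\le\eta^3n,\qquad
\sum_p\lambda_p\delta_p\le\eta^3\LL .
\end{equation}
(For the second sum, treat $p\le\sqrt n$ trivially.) Call $p$ \emph{small} if
$p\le H^\eta$, and \emph{large} otherwise.

\subsection{Bounding tuples by pairs}

\begin{lem}\label{lem:bessel}
If the real numbers $c_a$ are supported on an interval of length $H^2$, then
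\begin{equation}\label{eq:var}
\sum_p\sum_{a,b}|c_ac_bT_p(a,b)|\ll
n\sum_ac_a^2+\LL\Bigl(\sum_a|c_a|\Bigr)^2 .
\end{equation}
Hence, if $\eps>0$ and $l\ge1$ are fixed, $\va\in\Z^l$ and $H$ is large, such
an interval contains only $O_{\eps}(1)$ integers $h$ with
$\sum_p|T_p(\va,h)|>\eps n$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz over residue classes, the sum of $|c_ac_b|$ over
$b-a\in E_p$ is at most $B$ times the sum over $a\equiv b\bmod p$. If $a\ne b$
then $a-b$ has $O(\LL)$ prime factors. So \eqref{eq:var} follows from
\eqref{eq:pair} and \eqref{eq:eta}.

Let $A$ be the set of $h$ in question. With suitable signs,
$$
\sum_{h\in A}|T_p(\va,h)|=\E\Bigl(\prod_ix_p(a_i)\sum_{h\in A}\pm x_p(h)\Bigr)
\ll\lambda_p^{1/2}\Bigl(\sum_{h,h'\in A}|T_p(h,h')|\Bigr)^{1/2}.
$$
Summing over $p$ and using \eqref{eq:var}, we get
$\eps^2|A|^2\ll|A|+|A|^2/\log n$.
\end{proof}

\begin{lem}\label{lem:dom}
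Let $l\ge2$. Uniformly for intervals $J\subset\Z$ and even $m\ge2$,
\begin{equation}\label{eq:Lm}
\Bigl(\avg_{J^l}\tau_p^m\Bigr)^{1/m}\ll
\lambda_p\bigl(\delta_p+p^{-1/m}+|J|^{-1/m}\bigr).
\end{equation}
There is also a constant $C$ such that, for all $f\mid q$,
\begin{equation}\label{eq:L1}
\avg_{I^l}\prod_{p\mid f}|T_p|\le
\prod_{p\mid f}C\lambda_p\delta_p+H^{-1/2}\prod_{p\mid f}C\lambda_p .
\end{equation}
\end{lem}

\begin{proof}
Given primes $p_1,\dots,p_m$, not necessarily distinct, take independent
copies $x^{(j)}$ of $x_{p_j}$ and set $Z=\avg_{a\in J}\prod_jx^{(j)}(a)$. Since
$|Z|\le B^m$,
\begin{equation}\label{eq:dom}
\avg_{\va\in J^l}\prod_jT_{p_j}(\va)=\E Z^l\le B^{ml}\,\E Z^2
=B^{ml}\avg_{a,b\in J}\prod_jT_{p_j}(a,b).
\end{equation}
With all $p_j=p$, this and \eqref{eq:pair} give \eqref{eq:Lm}. For
\eqref{eq:L1}, use Cauchy--Schwarz, apply \eqref{eq:dom} with each $p\mid f$
taken twice, and note that
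$$
\avg_{a,b\in I}\prod_{p\mid f}\bigl(\delta_p^2+1_{E_p}(b-a)\bigr)\le
\prod_{p\mid f}\Bigl(\delta_p^2+\frac Bp\Bigr)
+\frac1H\prod_{p\mid f}(\delta_p^2+B).\qedhere
$$
\end{proof}

Call $\va\in\Z^l$ \emph{generic} if $\sum_p|T_p(\va_U)|\le\eps_ln$ for all $U$
with $|U|\ge2$. The constants $\eps_1\ge\eps_2\ge\dots>0$ are taken small
enough for the next lemma.

\begin{lem}\label{lem:exp}
We have $\avg_{I^l}1_{\rm generic}\,e^{2\tau}\ll\exp(O(\eta^3\LL))$.
\end{lem}

\begin{proof}
We may take $l\ge2$. Then
$$
e^{2\tau(\va)}\le\sum_{|U|\ge2}\exp\Bigl(2^{l+1}\sum_p|T_p(\va_U)|\Bigr)
\le\sum_{|U|\ge2}\ \sum_{f\mid q}\ \prod_{p\mid f}C|T_p(\va_U)| .
$$
Let $c>0$ be a small constant. By \eqref{eq:L1} and \eqref{eq:eta}, the $f$
with at most $cn$ prime factors contribute on average
$$
\ll\exp(O(\eta^3\LL))+H^{-1/2}\sum_{m\le cn}\frac{(C'n)^m}{m!},
$$
and the last term is at most $H^{-1/2}(C'e/c)^{cn}\le1$. For generic $\va$ the
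other $f$ contribute $\ll\sum_{m>cn}(C\eps_ln)^m/m!\ll1$, provided that
$\eps_l\le c/(2eC)$.
\end{proof}

Call a subset of $I^l$ \emph{negligible} if its density is
$O(e^{-\eta\LL})$. Call $\va$ \emph{regular} if
$$
\tau(\va)\le\LL\qquad\text{and}\qquad\sum_{p\text{ large}}\tau_p(\va)\le\eta .
$$
Regular tuples are generic when $H$ is large.

We claim that \emph{the irregular tuples form a negligible set}. The
non-generic tuples have density $O(1/H)$ by Lemma~\ref{lem:bessel}, and the
generic ones with $\tau>\LL$ are negligible by Lemma~\ref{lem:exp}. Now fix an
even $m_0\in[\eta\LL/4,\eta\LL/2]$ and put $\delta_p^*=\delta_p+n^{-2}$. For
large $p$ both $p^{-1/m_0}$ and $H^{-1/m_0}$ are at most $n^{-2}$, and
\eqref{eq:eta} gives
\begin{equation}\label{eq:large}
\sum_{p\text{ large}}\lambda_p\delta_p^*\ll\eta^2 .
\end{equation}
By \eqref{eq:Lm} and Minkowski's inequality, $\sum_{p\text{ large}}\tau_p$ has
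$L^{m_0}$ norm $O(\eta^2)$. It therefore exceeds $\eta$ on a set of density at
most $(C\eta)^{m_0}$, and the claim follows.

\subsection{A fundamental lemma}

The next lemma is a form of Brun's sieve (see \cite[Chapter~6]{FI}), with the
truncation adapted to problems of unbounded dimension.

\begin{lem}\label{lem:fund}
For each $p$ in a set of primes not exceeding $Y^\gamma$, let $u_p=g_p+e_p$ be
a function on $(\Z/p\Z)^l$ with $\bar u_p=1$, $e_p\ge0$ and
$0\le g_p\le1+\alpha_p$, where $\alpha_p\ge0$. Assume that
$\sum(\alpha_p+\bar e_p)\log p\le\gamma\log Y$. With $f$ running over
squarefree products of these primes, put
$$
u^\flat=\sum_{f\le Y^{1/4}}\ \prod_{p\mid f}e_p\prod_{p\nmid f}g_p,
\qquad\text{so that}\qquad0\le u^\flat\le\prod u_p .
$$
As $\gamma\to0$ and $Y\to\infty$, the average of $u^\flat$ over any box with
sides at least $Y$ is $1+o(1)$. If $\varphi\ge0$ is a function modulo one of
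the primes, $p_0$ say, then the average of $\varphi u^\flat$ is at most
$(1+o(1))\overline{\varphi u_{p_0}}$.
\end{lem}

\begin{proof}
Fix $f$. Let $f'$ be the least common multiple of $f$, $p_0$ and the primes
with $\bar e_p>1/2$, so that $f'\le Y^{1/3}$. We first show that
$\prod_{p\nmid f'}g_p$ has average $(1+o(1))\prod_{p\nmid f'}\bar g_p$ on each
class modulo $f'$ in the box.

For $p\nmid f'$ write $g_p=(1+\alpha_p)(1-v_p)$, with $0\le v_p\le1$, and put
$\ell_p=-\log(1-\bar v_p)\le\alpha_p+2\bar e_p$. Set
$$
L(z)=\sum_{p\ge z}\ell_p,\qquad A=\frac1{100\gamma},\qquad
V=\prod(1-\bar v_p)\ge Y^{-3\gamma},
$$
and $v_d=\prod_{p\mid d}v_p$. Let $\mathcal D^+$ (respectively $\mathcal D^-$)
consist of the $d=p_1\cdots p_j$, with $p_1>\dots>p_j$, such that
$m\le AL(p_m)$ for all odd (respectively even) $m\le j$. Grouping the other
$d$ by the first condition that fails, we obtain
$$
\prod(1-v_p)=\sum_{d\in\mathcal D^\pm}\mu(d)v_d\ \mp
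\sum_{\substack{d=p_1\cdots p_m\notin\mathcal D^\pm\\ d/p_m\in\mathcal D^\pm}}
v_d\prod_{p<p_m}(1-v_p).
$$
So the first sum is an upper or a lower bound, according to the sign. In the
second sum $L(p_m)<m/A$, and hence its mean over a full period is at most
$$
V\sum_{m\ge1}e^{m/A}\frac{(m/A)^m}{m!}\ll\frac VA .
$$
An element $d$ of $\mathcal D^\pm$ has at most $1+AL(z)$ prime factors $\ge z$.
Integrating against $dz/z$ gives
$\log d\le\gamma\log Y+A\sum\ell_p\log p\le\frac1{20}\log Y$. On our class
$v_d$ has average $\bar v_d+O(dY^{-2/3})$, and these errors add up to
$O(Y^{-1/2})=o(V)$. This proves the assertion about classes.

It follows that the term of $u^\flat$ indexed by $f$ has average
$(1+o(1))\pi(f)$, where
$\pi(f)=\prod_{p\mid f}\bar e_p\prod_{p\nmid f}(1-\bar e_p)$. Now $\pi$ is a
probability distribution under which $\log f$ has mean at most
$\gamma\log Y$, so $\sum_{f\le Y^{1/4}}\pi(f)=1-O(\gamma)$. For the last
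statement, note that $\varphi$ is constant on classes modulo $f'$, and extend
the resulting sum to all $f$.
\end{proof}

\subsection{The main term}

\begin{prop}\label{prop:generic}
Let $d\mid q$ and $M=H/s_d$. The following hold uniformly in $d$.
\begin{itemize}
\item[(a)] If $d$ has only small prime factors, there is a function
$\rho^\flat\ge0$ such that $\avg_{I^l}|1_{\rm generic}\rho_d-\rho^\flat|=o(1)$,
and $\avg_{I^l}\varphi\rho^\flat\ll\bar\varphi$ for every function
$\varphi\ge0$ modulo a prime dividing $d$.
\item[(b)] For each box $J\subset\R^l$ we have
$H^{-l}\sum_{\va\in HJ\ {\rm generic}}\rho_d(\va)\to\vol(J)$.
\item[(c)] If $\mathcal N$ is negligible then
$H^{-l}\sum_{\mathcal N}\rho_d\ll1/M+o(1)$. The term $1/M$ can be omitted if
$\mathcal N$ consists of generic tuples.
\end{itemize}
\end{prop}

\begin{proof}
The last assertion of (c) follows from $\rho_d\le e^\tau$,
Lemma~\ref{lem:exp} and Cauchy--Schwarz. On regular tuples the large primes
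contribute a factor $1+O(\eta)$ to $\rho_d$. So in (b), as in (a), we may
assume that all primes dividing $d$ are small.

For such a prime let $m$ be the least even integer $\ge\log p/(4\log n)$.
Either $m=2$ or $p^{-1/m}\le n^{-2}\le\delta_p$. In both cases \eqref{eq:Lm},
with $|J|=p$, shows that the $L^m$ norm of $\tau_p$ modulo $p$ is at most
$e^{-8}\alpha_p$, where $\alpha_p=C\lambda_p\delta_p$ for a suitable constant
$C$. Put $g_p=\min(\rho_p,1+\alpha_p)$ and $e_p=\rho_p-g_p$. Then
$e_p^2\le\alpha_p^2(\tau_p/\alpha_p)^m$, so
\begin{equation}\label{eq:ep}
\bar e_p\le\bigl(\overline{e_p^2}\bigr)^{1/2}\le\alpha_pe^{-4m}
\le\alpha_p\,p^{-1/\log n}.
\end{equation}
Lemma~\ref{lem:fund} applies with $Y=H^{1/2}$ and $\gamma=2\eta$. Let
$\rho^\flat$ be the function it provides. Both (a) and (b) will follow from
the $L^1$ estimate in (a).

Since $e_p\le B^l$ we have $\rho^\flat\le H^{1/8+o(1)}$, so the non-generic
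tuples contribute $o(1)$. Every $f\mid d$ with $f>H^{1/8}$ has a divisor $f_1$
in $(H^{1/8},H^{1/4}]$, and hence
$$
0\le\rho_d-\rho^\flat\le e^\tau\sum_{f_1}\prod_{p\mid f_1}e_p .
$$
Each term of this sum has period less than $H$. By \eqref{eq:ep}, the $L^2$
norm of the sum on $I^l$ is
$\ll e^{-\LL/8}\prod(1+\alpha_p)\ll e^{-\LL/9}$. Cauchy--Schwarz and
Lemma~\ref{lem:exp} now give the $L^1$ estimate.

It remains to treat non-generic $\va$ in (c). Choose a maximal subtuple
$\va'$ satisfying the inequalities that define genericity, with the constant
$\eps_l$. It is generic, and has length $l'$ with $1\le l'<l$. By
Lemma~\ref{lem:bessel} it leaves $O(1)$ choices for each other entry. Also
$\rho_d(\va)\le s_d^{l-l'}\rho_d(\va')$. By (b), such $\va$ contribute
$\ll H^{-l}s_d^{l-l'}H^{l'}\le1/M$.
\end{proof}

In particular, for each fixed interval $J\subset\R$,
\begin{equation}\label{eq:moments}
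\E\bigl(|X_d\cap HJ|/M\bigr)^l=|J|^l+O(1/M)+o(1).
\end{equation}

\section{Forced relations}\label{sec:circuits}

By Proposition~\ref{prop:generic}(b), \eqref{eq:goal} holds if the sum of
$P_q(\va)$ over the non-generic $\va\in I^k$ with distinct entries always
tends to zero. \emph{In this section and the next we suppose that this fails.}
Take the least $k\ge2$ for which it fails, together with a window
$I_0=[-R_0H,R_0H]\cap\Z$ and a sequence of $q$ along which the sum is $\gg1$.
We pass to subsequences freely.

\subsection{Circuits}

Let $\va^{(i)}$ be $\va$ with its $i$th entry removed, and let $\kappa>0$ be a
small constant. A \emph{circuit} is a non-generic $k$-tuple $\va$ of distinct
integers, of diameter at most $2R_0H$, such that for every $i$ the tuple
$\va^{(i)}$ is regular and
$$
P_q(\va)\ge\kappa P_q(\va^{(i)})>0 .
$$
The set $\CC$ of circuits is invariant under permutations and translations.

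\begin{lem}\label{lem:circuits}
If $\kappa$ is small enough, the following hold.
\begin{itemize}
\item[(a)] Any $k-1$ entries of a circuit leave $O(1)$ choices for the other.
\item[(b)] $\sum_{\va\in\CC\cap I_0^k}P_q(\va)\gg1$.
\item[(c)] For $\va\in\CC$, let $\Delta_p(\va)$ be the probability that exactly
$k-1$ of its entries lie in $X_p$. Then $\sum_p\Delta_p(\va)\ll1$.
\item[(d)] $k\ge3$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\CC'$ be defined like $\CC$, but without the condition on $P_q$. If
$\va\in\CC'$ then $\sum_p|T_p(\va)|>\eps_kn$, so (a) holds even for $\CC'$, by
Lemma~\ref{lem:bessel}.

By the minimality of $k$ and Proposition~\ref{prop:generic}(c), the
probability that $X_q\cap I_0$ contains an irregular $(k-1)$-tuple of distinct
points is $o(1)$. Since $|X_q\cap I_0|$ has bounded moments by
\eqref{eq:moments}, Cauchy--Schwarz shows that (b) holds for $\CC'$. The tuples
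in $\CC'\setminus\CC$ contribute $O(\kappa)$, by (a) and \eqref{eq:moments}.
This gives (b).

For (c), note that
$\sum_p\bigl(1-P_p(\va)/P_p(\va^{(i)})\bigr)\le\log(1/\kappa)$ for each $i$.

Finally, if $(0,h)$ were a circuit, then (c) and stationarity would give
$\sum_p\operatorname{Prob}(0\in X_p,\ jh\notin X_p)\ll j$. Hence
$\sum_pT_p(0,jh)\ge n-O(j)$ for every $j\ge1$, contradicting
Lemma~\ref{lem:bessel}.
\end{proof}

By collecting primes greedily, write $q$ as a product of $\asymp n$ factors
$d$ with $2\le s_d\le4B$. We call these factors \emph{groups}. Choose a group
$d$ uniformly at random, independently of $t$, and let $x=x_d$.

\begin{lem}\label{lem:x}
The random function $x$ satisfies $-1\le x\le4B$ and, for $c_a$ as in
Lemma~\ref{lem:bessel},
\begin{equation}\label{eq:xvar}
\E\Bigl(\sum c_ax(a)\Bigr)^2\ll\sum c_a^2
+\frac1{\log n}\Bigl(\sum|c_a|\Bigr)^2 .
\end{equation}
Uniformly for $\va\in\CC$, we have $\E\prod_ix(a_i)\ge1-o(1)$, and with
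probability $1-o(1)$ the product $\prod_{i\ne j}(1+x(a_i))$ does not depend on
$j$.
\end{lem}

\begin{proof}
For a group $d$ we have $|T_d(a,b)|\ll\sum_{p\mid d}|T_p(a,b)|$, so
\eqref{eq:xvar} follows from \eqref{eq:var}. The products agree unless exactly
$k-1$ entries lie in $X_d$, which has probability $O(1/n)$ by
Lemma~\ref{lem:circuits}(c). Lastly,
$T_d(\va)=\sum_U(-1)^{k-|U|}\rho_d(\va_U)$. For proper subsets $U$ we have
$\rho_d(\va_U)=1+O(\sum_{p\mid d}\tau_p(\va_U))$, while
$\rho_d(\va)=s_d\rho_d(\va^{(k)})+O(\sum_{p\mid d}\Delta_p(\va))$. So
$T_d(\va)$ equals $s_d-1\ge1$, up to an error whose mean over $d$ is
$O(\LL/n)$.
\end{proof}

\subsection{Positive correlation of patterns}

A \emph{pattern} of rank $l$ is a list of $l$ free vertices followed by
finitely many further vertices, each attached to $k-1$ earlier ones. A
\emph{realization} $S$ assigns an integer to each vertex, in such a way that
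each further vertex forms a circuit with those it is attached to. The values
at the free vertices form the \emph{base} $S_0\in\Z^l$. A given base has $O(1)$
realizations. Put
$$
\sigma_d(S)=s_d^lP_d(S)\le\rho_d(S_0),\qquad\Delta_p(S)=P_p(S_0)-P_p(S).
$$
By Lemma~\ref{lem:circuits}(c), $\sum_p\Delta_p(S)\ll1$.

Given $w\mid q$ and $M=H/s_w$, a \emph{statistic} is a random variable
$$
\Gamma=M^{-l}\sum_{S\subset X_w}\Psi(S/H),
$$
where $S$ runs over the realizations of a fixed pattern, and $\Psi\ge0$ is a
fixed continuous function of compact support. Products of statistics are
statistics, and $\E\Gamma=H^{-l}\sum_S\Psi(S/H)\sigma_w(S)$.

\begin{prop}\label{prop:poscor}
We can choose $w\mid q$ so that $M\to\infty$, $M=o(\log n)$,
\begin{equation}\label{eq:many}
\E\,|\CC\cap(X_w\cap I_0)^k|\gg M^{k-1},
\end{equation}
and any two statistics satisfy
$\E(\Gamma\Gamma')\ge\E\Gamma\cdot\E\Gamma'-o(1)$.
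\end{prop}

\begin{proof}
{\em Choice of $w$.} Let $j=\lfloor\log\log\log n\rfloor$, and remove $j$
random groups from $q$. For a circuit $\va$, the sum of $\tau_p(\va^{(k)})$
over the removed primes has mean $O(j\LL/n)=o(1)$. So we can fix the groups in
such a way that this sum is at most $1$ for a set of circuits carrying half of
the sum in Lemma~\ref{lem:circuits}(b). Let $w_1$ be the product of the small
primes that remain.

For a pattern and a window $I$ with $R$ an integer, put
$$
D_p=H^{-l}\sum_{S\subset I}\sigma_{w_1}(S)\Delta_p(S).
$$
Then $\sum_pD_p\ll1$ by \eqref{eq:moments}. Enumerate the pairs (pattern,
window). For each of the first $\lfloor\sqrt j\rfloor$ pairs, remove also the
$\lfloor\sqrt j\rfloor$ large primes with the greatest $D_p$, or all large
primes if there are fewer. Let $w_2$ be the product of the large primes that
remain, and let $w=w_1w_2$. For any two fixed pairs we then have
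\begin{equation}\label{eq:DD}
\sum_{p\mid w_2}D_pD_p'=o(1).
\end{equation}
Also $2^j\le M\le(4B)^{2j}$. The circuits selected above satisfy
$P_{q/w}(\va)\le P_{q/w}(\va^{(k)})\le e^{1+\eta}M^{1-k}$, which gives
\eqref{eq:many}.

Now let $\Gamma,\Gamma'$ have ranks $l,l'$. Abbreviating the weights to
$\Psi,\Psi'$, we have
$$
\E(\Gamma\Gamma')=H^{-l-l'}\sum_{S,S'}\Psi\Psi'\,
\sigma_{w_1}(S,S')\,\sigma_{w_2}(S,S').
$$
By Proposition~\ref{prop:generic}, the weights
$H^{-l-l'}\sigma_{w_1}(S,S')$ have total $O(1)$ in any window, and total
$o(1)$ on any negligible set of bases $(S_0,S_0')$.

\smallskip\noindent{\em Large primes.} For $p\mid w_2$ let
$Y=\prod_{a\in S_0}(1+x_p(a))$ and $F=Y1_{S\not\subset X_p}$, and define
$Y',F'$ in the same way. Then $\sigma_p(S)=\E(Y-F)$ and
$\sigma_p(S,S')=\E(Y-F)(Y'-F')$. We have
$|\cov(Y,Y')|\ll\tau_p(S_0,S_0')$ and $\cov(F,F')\ge-\E F\,\E F'$. Therefore
\begin{multline}\label{eq:onep}
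\sigma_p(S,S')\ge\sigma_p(S)\sigma_p(S')-|\E F(Y'-1)|-|\E F'(Y-1)|\\
-O\bigl(\tau_p(S_0,S_0')+\Delta_p(S)\Delta_p(S')\bigr).
\end{multline}
Fix $S$, and take $m=m_0$ independent copies of $(F,x_p)$. With $Z$ as in
\eqref{eq:dom}, Cauchy--Schwarz gives, for $1\le i\le l'$,
\begin{align*}
\avg_{\va\in I^i}\bigl(\E\,Fx_p(a_1)\cdots x_p(a_i)\bigr)^m
&=\E\bigl(F^{(1)}\cdots F^{(m)}Z^i\bigr)\\
&\le B^{mi}(\E F^2)^{m/2}(\E Z^2)^{1/2}
\le\bigl(C\Delta_p(S)\lambda_p\delta_p^*\bigr)^{m/2}.
\end{align*}
By Minkowski, Cauchy--Schwarz and \eqref{eq:large}, the sum
$\sum_{p\mid w_2}|\E F(Y'-1)|$ has $L^{m_0}$ norm $O(\eta)$ as a function of
$S_0'$. So it is at most $\eta^{1/2}$ outside a negligible set of bases. The
same holds with $S$ and $S'$ exchanged.

For regular bases, any partial product of the numbers
$\sigma_p(S)\sigma_p(S')$ with $p\mid w_2$ is at most $e^{2\eta}$. Multiplying
the inequalities \eqref{eq:onep}, we deduce that
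$\sigma_{w_2}(S,S')\ge G(S,S')-o(1)$ outside a negligible set of bases. Here
$$
G(S,S')=\max\Bigl(0,\ \sigma_{w_2}(S)\sigma_{w_2}(S')
-C\sum_{p\mid w_2}\Delta_p(S)\Delta_p(S')\Bigr)
$$
if $S_0$ and $S_0'$ are both regular, and $G=0$ otherwise. The function $G$ is
bounded, and it is unchanged when $S'$ alone is translated. Since $\Psi'$ is
uniformly continuous, it follows that
\begin{equation}\label{eq:shift}
\E(\Gamma\Gamma')\ge H^{-l-l'}\sum_{S,S'}\Psi\Psi'\,G(S,S')
\avg_{0\le h\le\sqrt H}\sigma_{w_1}(S,S'+h)-o(1).
\end{equation}

\smallskip\noindent{\em Small primes.} Give the pair $(S,S')$ the mass
$H^{-l-l'}\sigma_{w_1}(S)\sigma_{w_1}(S')$. For a pair of positive mass and
$p\mid w_1$, put
$$
u_p(h)=\frac{\sigma_p(S,S'+h)}{\sigma_p(S)\sigma_p(S')},\qquad
\beta_p=\avg_{h\bmod p}\tau_p(S_0,S_0'+h).
$$
Then $\bar u_p=1$, and we claim that
$$
\overline{|u_p-1|}\ll\beta_p+\Delta_p(S)+\Delta_p(S').
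$$
The left side is at most $2$, so we may assume that the right side is small.
The claim then follows because each of the three factors in $u_p(h)$ is
$1+O(\tau_p(S_0,S_0'+h)+\Delta_p(S)+\Delta_p(S'))$.

We have $\sum_{p\mid w_1}\Delta_p(S)\log p\ll\eta n$, and likewise for $S'$.
By Proposition~\ref{prop:generic}(a) and \eqref{eq:Lm}, the average of
$\beta_p\,\rho^\flat(S_0)\rho^\flat(S_0')$ is $O(\lambda_p\delta_p)$. Also
$\rho^\flat$ is within $o(1)$ of $\rho_{w_1}$ in $L^1$, by parts (a) and (c) of
that proposition. So \eqref{eq:eta} and Markov's inequality show that
$\sum_{p\mid w_1}\beta_p\log p\le\eta n$ outside a set of pairs of mass $o(1)$.

For the remaining pairs apply Lemma~\ref{lem:fund} with $Y=\sqrt H$,
$\alpha_p=0$ and $g_p=\min(u_p,1)$. It shows that the average in
\eqref{eq:shift} is at least $(1-o(1))\sigma_{w_1}(S)\sigma_{w_1}(S')$. Hence
$$
\E(\Gamma\Gamma')\ge\E\Gamma\cdot\E\Gamma'
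-O\Bigl(\sum_{p\mid w_2}D_pD_p'\Bigr)-o(1),
$$
and \eqref{eq:DD} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:rigid}

\subsection{A homogeneous limit}

Let $W=X_w$. Let $\mu_q$ be $M^{-1}$ times counting measure on $W$, and let
$c_q$ be $M^{1-k}$ times counting measure on $\CC\cap W^k$. For functions $f_i$
on $W$ define the bracket
$$
[f_1,\dots,f_{k-1}](a)=M^{2-k}
\sum_{(a_1,\dots,a_{k-1},a)\in\CC\cap W^k}f_1(a_1)\cdots f_{k-1}(a_{k-1}).
$$
Consider the functions $\psi(a/H)$, where $\psi\ge0$ is continuous, compactly
supported and piecewise linear with rational vertices. Let $\FF$ be the
countable set of expressions built from these by products and brackets. For
rational $y$, let $\phi^y$ be the expression obtained from $\phi\in\FF$ by
translating every $\psi$ by $y$.

Each $\mu_q(\phi)$ is a statistic: $\phi$ unfolds into a tree of circuits, in
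which each bracket supplies $k-2$ free vertices and one further vertex. A
statistic of rank $l$ is $O((|W\cap I|/M)^l)$ for some window $I$. So by
\eqref{eq:moments} we may assume that the $\mu_q(\phi)$ converge jointly in
law, with all moments, to bounded random variables $\gamma_\phi\ge0$.
Proposition~\ref{prop:poscor} gives
$\E\prod_i\gamma_{\phi_i}^N\ge\prod_i\E\gamma_{\phi_i}^N$ for every $N$. Taking
$N$th roots and letting $N\to\infty$, we find that
$$
\Bigl\|\prod_i\gamma_{\phi_i}\Bigr\|_\infty=\prod_i\|\gamma_{\phi_i}\|_\infty .
$$
Thus any finitely many of the $\gamma_\phi$ are simultaneously close to their
essential suprema with positive probability. By a diagonal argument we can
\emph{fix} an outcome $W$ for each $q$ in our sequence so that
\begin{equation}\label{eq:sup}
\mu_q(\phi)\to\|\gamma_\phi\|_\infty\qquad\text{for all }\phi\in\FF .
\end{equation}
This limit is the same for $\phi$ and $\phi^y$, because $X_w$ is stationary.
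It equals $\int\psi$ for $\phi=\psi$, by \eqref{eq:moments}. It is positive for
$\phi=\psi\cdot[\psi,\dots,\psi]$ if $\psi\ge1$ on $[-R_0,R_0]$, by
\eqref{eq:many}.

We shall use the weak regularity lemma of Frieze and Kannan \cite{FK} in the
following form. If $V$ is finite, $K:V^{k-1}\to[-1,1]$ and $\eps>0$, there is a
sum $K'$ of $O_\eps(1)$ products $\phi_1(a_1)\cdots\phi_{k-1}(a_{k-1})$, with
all factors $O_\eps(1)$, such that
$|\avg(K-K')f_1(a_1)\cdots f_{k-1}(a_{k-1})|\le\eps$ whenever all $|f_i|\le1$.

Consider sequences (indexed by $q$) of functions on $W$ that are uniformly
bounded and supported in a window. For such a $\phi$, apply the lemma to the
bounded function $K(\va)=\sum_{a\in W:\,(\va,a)\in\CC}\phi(a)$. This gives
finitely many sequences $\phi_{ij}$ of the same kind such that
\begin{equation}\label{eq:reg}
\Bigl|c_q(f_1\otimes\dots\otimes f_{k-1}\otimes\phi)
-\sum_j\prod_i\mu_q(f_i\phi_{ij})\Bigr|\le\eps\prod_i\|f_i\|_\infty
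\end{equation}
for all $f_i$. Let $\GG\supset\FF$ be a countable family of such sequences
which is closed under rational linear combinations, products and absolute
values, and which contains the $\phi_{ij}$ for every $\phi\in\GG$ and every
rational $\eps>0$.

Map $a\in W$ to $(a/H,(\phi(a))_{\phi\in\GG})$. This point lies in a product
$\mathcal V$ of $\R$ and countably many compact intervals. We may assume that
the images of $\mu_q$ and $c_q$ converge vaguely to measures $\mu$ on
$\mathcal V$ and $c\ne0$ on $\mathcal V^k$. Call the first coordinate the
\emph{position}; it carries $\mu$ to Lebesgue measure. We regard each
$\phi\in\GG$ as a coordinate function on $\mathcal V$. By Stone--Weierstrass,
$\GG$ is dense in $L^1(\mu)\cap L^2(\mu)$, and bounded functions have uniformly
bounded approximants. From now on we ignore null sets.

The measure $c$ is symmetric and is supported on tuples whose positions differ
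by at most $2R_0$. By Lemma~\ref{lem:circuits}(a), its marginal on any $k-1$
coordinates is $O(\mu^{k-1})$. Define brackets on $\mathcal V$ by
$\mu([f_1,\dots,f_{k-1}]f_k)=c(f_1\otimes\dots\otimes f_k)$; this agrees with
the brackets in $\FF$. Since $k\ge3$, the two-dimensional marginals of $c$ are
$O(\mu^2)$, and so
\begin{equation}\label{eq:lip}
\|[f_1,\dots,f_{k-1}]\|_\infty\ll\|f_i\|_1\prod_{j\ne i}\|f_j\|_\infty
\qquad\text{for each }i .
\end{equation}

Say that a uniformly bounded sequence $g_q$ of functions on $W$
\emph{converges weakly} to $g\in L^\infty(\mu)$ if
$\mu_q(g_q\phi)\to\mu(g\phi)$ for all $\phi\in\GG$. The inequality
\eqref{eq:reg} passes to $c$ and $\mu$, first for continuous $f_i$ and then for
bounded measurable $f_i$. Comparing the two inequalities, we see that weak
convergence implies
\begin{equation}\label{eq:count}
c_q(g_q\phi_1\otimes\dots\otimes g_q\phi_{k-1}\otimes\phi_k)\to
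c(g\phi_1\otimes\dots\otimes g\phi_{k-1}\otimes\phi_k)
\end{equation}
for all $\phi_i\in\GG$.

Finally, let $\mathcal A$ be the $\sigma$-algebra generated by $\FF$. By
\eqref{eq:lip} and density, brackets of bounded $\mathcal A$-measurable
functions are $\mathcal A$-measurable. By \eqref{eq:sup}, the families
$(\phi)_{\phi\in\FF}$ and $(\phi^y)_{\phi\in\FF}$ have the same joint moments,
and hence the same joint distribution under $\mu$. So $\phi\mapsto\phi^y$
defines an action $U_y$ of the rationals by measure-preserving automorphisms
of the measure algebra of $\mathcal A$. The action commutes with brackets and
translates positions. For $\phi\in\FF$ we have $\phi^y\to\phi$ uniformly as
$y\to0$, by induction on the expression. Hence
\begin{equation}\label{eq:cont}
\mu(A\,\triangle\,U_yA)\to0\quad\text{as }y\to0,\qquad
\text{if }A\in\mathcal A\text{ and }\mu(A)<\infty .
\end{equation}

\subsection{A measure on biased configurations}

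We next look at the events, of probability about $1/M$, on which two
independent copies of $x$ are correlated on $W$. In the example of a Singer
difference set, the measure $\nu$ below corresponds to counting measure on the
additive characters. Write $\langle b,f\rangle=\mu(bf)$.

\begin{lem}\label{lem:nu}
There is a $\sigma$-finite measure $\nu$, on a bounded set of functions
$b\in L^\infty(\mu)$, with the following properties. In {\rm(b)--(d)}, $f$ is
any bounded function whose support has finite measure.
\begin{itemize}
\item[(a)] For $\nu$-almost every $b$ we have $1+b\ge0$, and for $c$-almost
every $(v_1,\dots,v_k)$ the product $\prod_{i\ne j}(1+b(v_i))$ does not depend
on $j$.
\item[(b)] $\int\langle b,f\rangle^2d\nu\le C\|f\|_2^2$, with $C$ independent
of $f$.
\item[(c)] $\bigl|\int\langle b,f\rangle^ld\nu\bigr|\le
\int\langle b,|f|\rangle^ld\nu$ for every $l\ge3$.
\item[(d)] $\int\langle b,f\rangle^kd\nu\ge c(f\otimes\dots\otimes f)$ if
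$f\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Recall that $W$ is now fixed. Let $x,x'$ be independent copies of the function
in Lemma~\ref{lem:x}. A window contains $O(M)=o(\log n)$ points of $W$. So for
$\phi\in\GG$ and large $H$, \eqref{eq:xvar} gives
\begin{equation}\label{eq:cond}
M\,\E\bigl(\mu_q(xx'\phi)^2\bigm|x'\bigr)\le C\mu_q(\phi^2),
\end{equation}
with $C$ independent of $\phi$. By Lemma~\ref{lem:x}, Markov's inequality and
a diagonal argument, we can declare outcomes of $x$ of total probability
$1-o(1)$ to be \emph{typical}, in such a way that every sequence of typical
outcomes has two properties. First, it converges weakly to $0$. Second, in
each window, the circuits on which $\prod_{i\ne j}(1+x(a_i))$ depends on $j$
have $c_q$-measure $o(1)$.

The vector $(\mu_q(xx'\phi))_{\phi\in\GG}$ lies in a fixed compact metrizable
space $\mathcal K$. Let $\nu_q$ be $M$ times its law, restricted to the event
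that $x$ and $x'$ are both typical. By \eqref{eq:cond}, the $\nu_q$ are
uniformly bounded on compact subsets of $\mathcal K\setminus\{0\}$. We may
assume that they converge vaguely there, to a measure $\nu$.

Each point in the support of $\nu$ is a limit along a subsequence of typical
outcomes. It is therefore given by a bounded function $b$, the weak limit of
$xx'$. Then $(1+x)(1+x')\ge0$ converges weakly to $1+b$. Now (a) follows from
\eqref{eq:count}, symmetry and the second property of typical outcomes.

For $f=\phi\in\GG$, (b) follows from \eqref{eq:cond}. Moreover, for $l\ge3$,
$$
\int\langle b,\phi\rangle^ld\nu=\lim M\,\E\,\mu_q(xx'\phi)^l
=\lim M^{1-l}\sum_{\va\in W^l}\Bigl(\E\prod_ix(a_i)\Bigr)^2\prod_i\phi(a_i).
$$
To justify the first equality, note that by \eqref{eq:cond} the atypical
outcomes contribute $o(1)$, and the outcomes with $|\mu_q(xx'\phi)|\le\eps$
contribute $O(\eps)$. The coefficients on the right are non-negative, and they
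are at least $1-o(1)$ on circuits. This proves (c) and (d) for $f\in\GG$.

For general $f$, take uniformly bounded $\phi\in\GG$ tending to $f$ in $L^1$
and $L^2$. Then $\langle b,\phi\rangle\to\langle b,f\rangle$ both uniformly in
$b$ and in $L^2(\nu)$, so (b)--(d) persist.
\end{proof}

\subsection{Closed sets}

For $E\subset\mathcal V$ write $[E]=[1_E,\dots,1_E]$. Call $E$ \emph{closed} if
$[E]=0$ outside $E$. Equivalently, $c$-almost every tuple with $k-1$ entries
in $E$ lies in $E^k$. The smallest closed set containing $E$, its
\emph{closure}, is obtained by iterating $E\mapsto E\cup\{[E]>0\}$ and taking
the union. It belongs to $\mathcal A$ if $E$ does.

Let $E_0$ be the set of points with position in a bounded interval, chosen so
that $c(E_0^k)>0$. Take $\theta>0$ with $k\theta\mu(E_0)<c(E_0^k)$, and put
$E_{i+1}=E_i\cap\{[E_i]\ge\theta\}$. Each step decreases $c(E_i^k)$ by at most
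$k\theta\mu(E_i\setminus E_{i+1})$. So $A_0=\bigcap E_i\in\mathcal A$ has finite
positive measure, and $[A_0]\ge\theta$ on $A_0$. By \eqref{eq:lip} there is a
$\theta_0>0$ such that
\begin{equation}\label{eq:robust}
E\text{ closed and }\mu(A_0\setminus E)<\theta_0
\quad\Longrightarrow\quad E\supset A_0 ,
\end{equation}
since then $[E]\ge[E\cap A_0]>0$ on $A_0$.

\begin{prop}\label{prop:finite}
The closure $A$ of $A_0$ has finite measure.
\end{prop}

\begin{proof}
Call $Q\subset A$ \emph{invariant} if $c$-almost every tuple in $A^k$ with one
entry in $Q$ lies in $Q^k$. The invariant sets form a $\sigma$-algebra on $A$.
If $Q$ is invariant and not null, then $A\setminus Q$ is closed, so
$Q_0=Q\cap A_0$ is not null. On $Q_0$ we have $[Q_0]=[A_0]\ge\theta$. Hence
$c(Q_0^k)>0$ and, by \eqref{eq:lip}, $\mu(Q_0)\gg\theta$. So $A$ is a finite
union of minimal invariant sets, and it suffices to show that each such $Q$
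has finite measure.

By Lemma~\ref{lem:nu}(d), $\Lambda_0=\esssup_\nu\|b\|_{L^2(Q_0)}$ is positive.
Let $\omega$ equal $1$ on $Q_0$, a constant $\omega_0>0$ on
$A_0\setminus Q_0$, and $0$ elsewhere. Put $\|b\|^2=\mu(b^2\omega)$ and
$\Lambda=\esssup_\nu\|b\|\ge\Lambda_0$. Since the functions $b$ are uniformly
bounded, we can take $\omega_0$ so small that $\|b\|\le\Lambda/2$ whenever $b$
vanishes on $Q_0$.

Let $0<\eps<1/2$. By separability there is a bounded $f$ with $\|f\|=1$ and
$\esssup|\langle b,f\omega\rangle|>(1-\eps)\Lambda$. By
Lemma~\ref{lem:nu}(c) with $l$ even and large, we may replace $f$ by $|f|$.
The odd moments of $\langle b,f\omega\rangle$ of order at least $3$ are then
non-negative, again by (c). So its essential supremum equals that of its
absolute value. Hence there is a set $\mathcal N$ with $\nu(\mathcal N)>0$ on
which
$$
\langle b,f\omega\rangle>(1-\eps)\Lambda\qquad\text{and}\qquad\|b\|\le\Lambda .
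$$
Since $f\ge0$, the positive and negative parts of any $b\in\mathcal N$ satisfy
$\|b^+\|>(1-\eps)\Lambda$ and $\|b^-\|^2\le2\eps\Lambda^2$. Thus $b$ does not
vanish on $Q_0$ and, if $\eps$ is small enough,
$\mu(A_0\cap\{b=-1\})<\theta_0$.

By Lemma~\ref{lem:nu}(a) the set $\{1+b>0\}$ is closed, so by
\eqref{eq:robust} it contains $A$. We may now cancel factors in
Lemma~\ref{lem:nu}(a), and find that $b(v_1)=\dots=b(v_k)$ for $c$-almost every
tuple in $A^k$. So $b$ is equal to a non-zero constant $\beta(b)$ on $Q$. For
$E\subset Q$ of finite measure, Lemma~\ref{lem:nu}(b) gives
$$
\mu(E)^2\int_{\mathcal N}\beta(b)^2\,d\nu\le C\mu(E).
$$
Therefore $\mu(Q)<\infty$.
\end{proof}

We can now finish. The sets $U_yA$ are closed. By
Proposition~\ref{prop:finite}, \eqref{eq:cont} and \eqref{eq:robust}, for small
rational $y$ the set $U_yA$ contains $A_0$, and hence $A$. The two sets have the
same finite measure, so $U_yA=A$. The positions of the points of $A$ thus
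define a finite non-zero measure on $\R$ that is invariant under a non-zero
translation, which is impossible. So the supposition made at the start of
section~\ref{sec:circuits} is false. This proves \eqref{eq:goal}, and with it
Theorem~\ref{thm:main}. \qed

\section{Unbounded mean spacings, and applications}\label{sec:appl}

\subsection{Proof of Theorem~\ref{thm:unbounded}}

By section~\ref{sec:primer} it suffices to show that $X_q/H$ converges in law
to the Poisson process. Along a sequence on which $\max_{p\mid q}s_p$ is
bounded, this follows from the proof of Theorem~\ref{thm:main}, after replacing
the unused sets $\Sp$ by $\Z/p\Z$. So we may assume that there is a
$p_0\mid q$ with $M=s_{p_0}\to\infty$. Put $d=q/p_0$. We claim that, for
$(a,d)=1$ and $Y\ge\sqrt H$,
\begin{equation}\label{eq:pairsum}
\sum_{1\le h\le Y}\rho_d(0,ah)\le(1+o(1))Y .
\end{equation}
Write $\rho_p(0,ah)=g_p+e_p$ with $e_p=(s_p-1)1_{p\mid h}$. Then
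$0\le g_p\le1+\alpha_p$, where $\alpha_p\log p=o(\lambda_p)$. Since
$s_p-1\le s_p\lambda_p$ and $s_p=p^{o(1)}$, there is an $\eta\to0$ with
$\eta n\to\infty$ and
$$
\sum_p\bigl(\alpha_p\log p+(s_p-1)p^{-1/2}\bigr)\le\eta^3n .
$$
Expand $\rho_d=\sum_{f\mid d}\prod_{p\mid f}e_p\prod_{p\mid d/f}g_p$. The terms
with $f>H^\eta$ contribute to \eqref{eq:pairsum} at most
$$
YH^{-\eta/2}\prod_p(1+\alpha_p)\bigl(1+(s_p-1)p^{-1/2}\bigr)=o(Y).
$$
The other terms add up to at most $e^{\eta^2}u^\flat$, where $u^\flat$ is the
function of Lemma~\ref{lem:fund} for the primes $p\le H^\eta$ dividing $d$.
This proves \eqref{eq:pairsum}.

Taking $a=1$ and using Chebyshev's inequality, we see that
$|X_d\cap HJ|/M\to|J|$ in probability for every interval $J$. Taking $a=p_0$,
the expected number of pairs in $X_d\cap I$ that are congruent modulo $p_0$ is
$O(M^2(p_0^{-1}+H^{-1/2}))$. There are no such pairs unless $p_0\ll H$, and
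$M=p_0^{o(1)}$, so this number is $o(1)$. Now condition on $X_d$. By the
hypothesis on $N_k(\vh,\Omega_{p_0})$, the conditional version of
\eqref{eq:goal} holds in probability. The method of moments gives the required
convergence in law. \qed

\subsection{Proof of Corollary~\ref{cor:examples}}

For (a) we follow the ramification argument of \cite[\S2]{Kur}. Let $p$ be
large. Then $F$ is absolutely irreducible modulo $p$, and $r_p\gg1$ by Weil's
bound. Let $L$ be the splitting field of $F$ over $\fp(t)$. Let $G^*$ be the
coset of its Galois group that acts as Frobenius on the constants, and let
$\theta$ be the proportion of $G^*$ that fixes a root.

If $\theta=1$, then $\Sp$ omits only $v=O(1)$ classes. So $N_2(h,\Sp)=p-2v$ for
all but $O(1)$ values of $h$, and \eqref{eq:hyp} holds. Otherwise
$1-\theta\gg1$, and the Chebotarev theorem for function fields \cite{FJ} gives
$r_p=\theta+O(p^{-1/2})$. Suppose that $h$ is not a difference of two finite
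branch points of $L$, and let $L_h$ be the splitting field of $F(t+h,y)$. Over
$\overline{\mathbb F}_p$, the intersection of $L$ and $L_h$ is tame and
unramified over the affine line, hence trivial. So the Frobenius coset of
$LL_h$ is $G^*\times G^*$, and Chebotarev gives
$N_2(h,\Sp)=\theta^2p+O(p^{1/2})$.

For (b), let $p$ be large and $h\not\equiv0$. The polynomial
$m_1f(t)+m_2f(t+h)$ is non-constant modulo $p$ unless $m_1\equiv m_2\equiv0$.
Fourier expansion of $1_{J_p}$ and Weil's bound for exponential sums give
\begin{equation}\label{eq:interval}
|\Sp|=|J_p|+O(p^{1/2}\log p),\qquad
N_2(h,\Sp)=\frac{|J_p|^2}p+O(p^{1/2}\log^2p).
\end{equation}
In both cases Theorem~\ref{thm:main} applies. \qed

\section{Counterexamples}\label{sec:counter}

We prove the three parts of Theorem~\ref{thm:sharp} in turn. The constructions
are for large $p$; for the other primes take $\Sp=\Z/p\Z$.

\subsection{Counterexample 1: a faint common bias}

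This is a diluted form of the third counterexample in \cite{GK}. Let
$\delta=1/\log p$, and let $\chi$ have period $p$, with $\chi(t)=(-1)^t$ for
$0\le t<p$. Put each $t$ in $\Sp$ independently with probability
$\frac12(1+\sqrt\delta\,\chi(t))$. Changing one choice alters $N_k$ by at most
$k$. By the bounded differences inequality and a union bound, we can fix an
outcome in which $N_k(\vh,\Sp)$ is within $p^{2/3}$ of its mean for all
$k\le\log p$ and all $\vh$. Then $r_p=\frac12+O(p^{-1/3})$, and
$\rho_p(\va)=1+O_k(\delta)$ for $k$-tuples that are distinct modulo $p$. For
$0<h\le p^{2/3}$ we have
$$
\rho_p(0,h)=1+(-1)^h\delta+O(p^{-1/3}).
$$
Let $q$ be a product of $\lfloor\log P/\log4\rfloor$ primes in $[P,2P]$, so
that $s_q\asymp\sqrt P$. As $P\to\infty$,
$$
R_2((0,1],\Sq)\to\cosh(1/\log4)>1,
$$
while $R_3$ stays bounded. So the number of elements of $\Sq$ in $(a,a+s_q]$,
for $a\in\Sq$, has bounded second moment, and its mean does not tend to $1$.
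This rules out Poisson spacings.

\subsection{Counterexample 2: the averaged hypothesis}

Let $\ell=\ell_p\le\log\log p$ be odd and tend to infinity, and let
$$
\Sp=\Bigl\{t:\ \sum_{i=1}^{\ell}\Bigl(\frac{t+i}p\Bigr)>0\Bigr\}.
$$
By Weil's bound, each pattern of signs of the Legendre symbol at $j$ distinct
shifts has frequency $2^{-j}+O(jp^{-1/2})$. So $r_p\to1/2$, and \eqref{eq:GK}
holds with $\epsilon=1/3$ unless two of $0,h_1,\dots,h_{k-1}$ are at distance
less than $\ell$ modulo $p$. The excluded $\vh$ form a proportion
$O_k(\ell/p)$. Hence \eqref{eq:avg} holds for all $k$, and \eqref{eq:hyp} holds
with $|E_p|<2\ell$.

If $t\in\Sp$ and $t+1\notin\Sp$, then either some symbol vanishes or the
$\ell-1$ shared symbols sum to zero. This happens for a proportion
$O(\ell^{-1/2})$ of the $t\in\Sp$. Choose an infinite set of primes so sparse
that these proportions add up to less than $1/2$. If $q$ is composed of such
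primes, at least half of the gaps in $\Sq$ equal $1$, however large $s_q$ is.

\subsection{Counterexample 3: sparse sets}

Let $s\le\log p$ tend to infinity, let $\Sp=\{t:\{t^2/p\}<1/s\}$, and take
$q=p$. By \eqref{eq:interval}, $s_p\sim s$ and \eqref{eq:GK} holds for $k=2$.
Fix $K$. For all but $O((Ks)^3)$ values of $t$, none of the numbers $(t+a)^2$
with $0\le a\le Ks$ lies within $2(Ks)^2$ of $0$ or $p/s$ modulo $p$. For such
$t$ and $a$, the condition $t+a\in\Sp$ is equivalent to
$\{t^2/p+\xi a\}<1/s$, where $\xi$ is any irrational number close enough to
$2t/p$.

By Slater's theorem \cite{Sla}, the times between successive visits of an
irrational rotation to an interval take at most three values. So, apart from a
proportion $o(1)$ of starting points, any four consecutive gaps of total length
at most $Ks$ include two equal gaps. The spacings are therefore not Poisson.

\begin{thebibliography}{99}

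\bibitem{Dav} H.~Davenport, \emph{On the distribution of quadratic residues
(mod $p$)}, J. London Math. Soc. \textbf{6} (1931), 49--54.

\bibitem{FJ} M.~Fried and M.~Jarden, \emph{Field Arithmetic}, Springer, 1986,
Proposition~5.16.

\bibitem{FI} J.~Friedlander and H.~Iwaniec, \emph{Opera de Cribro}, Amer. Math.
Soc., 2010.

\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and
applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{GK} A.~Granville and P.~Kurlberg, \emph{Poisson statistics via the
Chinese remainder theorem}, Adv. Math. \textbf{218} (2008), 2013--2042;
arXiv:math/0412135.

\bibitem{Hoo} C.~Hooley, \emph{On the difference between consecutive numbers
prime to $n$}. II, Publ. Math. Debrecen \textbf{12} (1965), 39--49; III, Math.
Z. \textbf{90} (1965), 355--364.

\bibitem{KS} E.~Kowalski and K.~Soundararajan, \emph{Equidistribution from the
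Chinese Remainder Theorem}, Adv. Math. \textbf{385} (2021); arXiv:2003.12965.

\bibitem{Kur} P.~Kurlberg, \emph{Poisson spacing statistics for value sets of
polynomials}, Int. J. Number Theory \textbf{5} (2009), 489--513;
arXiv:math/0602673.

\bibitem{KR} P.~Kurlberg and Z.~Rudnick, \emph{The distribution of spacings
between quadratic residues}, Duke Math. J. \textbf{100} (1999), 211--242.

\bibitem{Ruz} I.~Z.~Ruzsa, \emph{An analog of Freiman's theorem in groups},
Ast\'erisque \textbf{258} (1999), 323--326.

\bibitem{Sla} N.~B.~Slater, \emph{Gaps and steps for the sequence $n\theta$ mod
$1$}, Proc. Cambridge Philos. Soc. \textbf{63} (1967), 1115--1123.

\end{thebibliography}

\end{document}
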